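\documentclass{siamart220329}
\usepackage{amssymb,mathtools}
\newsiamremark{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Kry}{\mathcal{K}}
\newcommand{\Lp}[1]{\mathcal{L}\{#1\}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\err}{\varepsilon_m^{(k)}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\title{Sharp convergence results for Krylov subspace restarting for matrix Laplace transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The restarted Arnoldi method for $F(A)b$ can be carried out efficiently for Laplace transforms $F$, because its error is again a Laplace transform. We prove this representation under weaker hypotheses and determine when the error tends to zero. For Hermitian $A$ it does so for every restart length, provided only that the Laplace integral converges at the smallest eigenvalue. For an arbitrary smooth $F$ we find the exact worst-case rate. In particular, the method converges for all Hermitian positive definite matrices if and only if $F$ is holomorphic in the right half-plane, and for all positive real matrices if and only if $F$ is entire. For general $A$ we show that each cycle attains the usual field of values rate up to an absolute constant.
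\end{abstract}

\begin{AMS}
65F60, 65F50, 44A10, 30E10
\end{AMS}

\section{Introduction}
Exponential integrators, diffusion models on networks and many other applications need the vector $F(A)b$, where $A\in\C^{n\times n}$ is large and sparse. The standard tool is the Arnoldi process. In $m$ steps it produces an orthonormal basis $V_m$ of the Krylov subspace $\Kry_m(A,b)$ and a Hessenberg matrix $H_m$ with
\begin{equation}\label{eq:arnoldi}
AV_m=V_mH_m+h_{m+1,m}v_{m+1}e_m^T,
\end{equation}
and one takes $\|b\|V_mF(H_m)e_1$ as the approximation. Since the basis has to be stored, memory limits $m$. The restarted method of Eiermann and Ernst \cite{EE} therefore writes the error as a new function of $A$ applied to $v_{m+1}$ and approximates it by another $m$ steps.

Frommer, Kahl, Schweitzer and Tsolakis \cite{FKST} made this practical for Laplace transforms; see also the thesis \cite{T}. Their main theorem says that the error after each cycle is again a matrix Laplace transform, if the field of values $W(A)$ lies in the region of absolute convergence. It leaves open whether these errors tend to zero.

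Convergence for every restart length is known for entire functions of order one \cite{EE} and for Stieltjes functions of Hermitian positive definite matrices \cite{FGS}. The latter paper also shows by example that the method can diverge when $A$ is merely positive real, and it proposes a harmonic variant for that case. This was recently extended to sketched methods \cite{GLN}, again for Stieltjes functions. For Hermitian $A$ and $m=1$, Afanasjew, Eiermann, Ernst and G\"uttel \cite{AEEG} obtain the asymptotic rate from the two limit points of the Ritz values. For general $m$, Colbrook, Stepaniants and Townsend \cite{CST} show that the Ritz values converge along the even and along the odd cycles. Our bounds do not use these limits. To our knowledge, neither convergence for all Laplace transforms and all $m$ nor a characterization of the admissible functions has been proved before.

We obtain the following results, all in exact arithmetic.
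\begin{enumerate}
\item The representation of \cite{FKST} needs neither absolute convergence nor a condition on $W(A)$ (\cref{thm:rep}).
\item For Hermitian $A$ the method converges for every $m$ whenever the Laplace integral converges at $\lambda_{\min}(A)$, even conditionally and even on the boundary of its region of convergence (\cref{thm:laplace}). The rate is optimal (\cref{cor:optimal}).
\item For Hermitian matrices and any smooth $F$, we give a necessary and sufficient condition for convergence at a prescribed rate (\cref{thm:domain}). For positive definite matrices, the admissible functions are exactly those holomorphic in the right half-plane (\cref{cor:halfplane}).
\item Under the hypothesis of \cite{FKST} alone, the method can diverge for every $m$ and every non-entire $F$ (\cref{cor:entire}). However, if $\varrho^{-m}$ is the usual field of values rate for $m$ unrestarted steps, the convergence factor per cycle is at most $31/(\varrho^m-3)$ once $\varrho^m>3$, for every matrix (\cref{thm:general}).
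\end{enumerate}

\Cref{sec:basics} collects known material. \Cref{sec:rep} treats the error representation, and \cref{sec:herm} treats convergence for Hermitian matrices. In \cref{sec:ext} we pass to arbitrary functions and arbitrary matrices. Examples follow in \cref{sec:examples} and conclusions in \cref{sec:concl}.

\section{Basics}\label{sec:basics}
This section fixes notation and states the results we quote. The norm $\|\cdot\|$ is the Euclidean one.

\subsection{The restarted Arnoldi method}
Fix $m\ge1$ and put $u_1=b/\|b\|$. Cycle $k$ computes a decomposition \eqref{eq:arnoldi} from the starting vector $u_k$. We mark its data by a superscript $(k)$ and set $u_{k+1}=v_{m+1}^{(k)}$. After a breakdown the iterate is exact, so we assume that none occurs. With
\[
p_k(s)=\det(sI-H_m^{(k)}),\qquad \beta_k=\prod_{i=1}^m h_{i+1,i}^{(k)}>0,
\]
we have
\begin{equation}\label{eq:orth}
p_k(A)u_k=\beta_ku_{k+1}\perp\Kry_m(A,u_k),
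\end{equation}
and this orthogonality determines $p_k$ among the monic polynomials of degree $m$. The zeros $\theta_1,\dots,\theta_{km}$ of $\omega_k=p_1\cdots p_k$ are the Ritz values. They lie in $W(A)$, and for Hermitian $A$ they lie strictly between $\lambda_{\min}$ and $\lambda_{\max}$. We write $f_m^{(k)}$ for the iterate after $k$ cycles, and
\[
\err=F(A)b-f_m^{(k)},\qquad Q=\limsup_{k\to\infty}\|\err\|^{1/k}.
\]

\begin{theorem}[\cite{EE}]\label{thm:EE}
We have $f_m^{(k)}=\pi_k(A)b$, where $\pi_k$ is the Hermite interpolant of degree less than $km$ to $F$ at the zeros of $\omega_k$. Hence, in terms of divided differences,
\begin{equation}\label{eq:dd}
\err=F[\theta_1,\dots,\theta_{km},A]\,\omega_k(A)b .
\end{equation}
\end{theorem}

In particular, the iterates are unchanged if an invertible complex affine map is applied to $A$ and undone in the argument of $F$. Put $r_0(z)=b$ and $r_k(z)=\omega_k(A)b/\omega_k(z)$. This is the residual of the restarted method for $(zI-A)x=b$. Suppose that $F$ is holomorphic in an open set $\Omega$, and that a contour $\Gamma\subset\Omega$ winds once around $W(A)$ and around no point outside $\Omega$. Then Hermite's formula gives
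\begin{equation}\label{eq:hermite}
\err=\frac1{2\pi i}\int_\Gamma F(z)(zI-A)^{-1}r_k(z)\dif z .
\end{equation}

\subsection{The Laplace transform}
Let $f$ be locally integrable on $[0,\infty)$ and let $\Lp f(s)=\lim_{T\to\infty}\int_0^Te^{-st}f(t)\dif t$. If this limit exists at $\alpha\in\R$, the \emph{tail}
\[
\phi(t)=\int_t^\infty e^{-\alpha\tau}f(\tau)\dif\tau
\]
is continuous and tends to zero. Integration by parts shows that the transform converges on $D_\alpha=\{\re s>\alpha\}\cup\{\alpha\}$, with $\Lp f(\alpha)=\phi(0)$ and
\begin{equation}\label{eq:tail}
\Lp f(s)=\phi(0)-(s-\alpha)\int_0^\infty e^{-(s-\alpha)t}\phi(t)\dif t,\qquad \re s>\alpha .
\end{equation}
It is therefore holomorphic for $\re s>\alpha$, and
\begin{equation}\label{eq:tailbound}
|\Lp f(s)|\le2\sup_{t\ge0}|\phi(t)|\qquad\text{for real }s\ge\alpha .
\end{equation}
Define $f^{(1)}=f$ and
\[
f^{(j+1)}(t)=\int_0^\infty f^{(j)}(t+\tau)g^{(j)}(\tau)\dif\tau,\qquad g^{(j)}(\tau)=e_m^T\exp(-\tau H_m^{(j)})e_1 .
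\]

\begin{theorem}[{\cite[Theorem 3.2 and Corollary 3.3]{FKST}}]\label{thm:source}
Let $F=\Lp f$, and let $\nu=\min\re W(A)$ lie in the region of absolute convergence of $\Lp f$. Then
\begin{equation}\label{eq:rep}
\err=(-1)^k\Big(\prod_{j=1}^kh_{m+1,m}^{(j)}\Big)\|b\|\,\Lp{f^{(k+1)}}(A)\,v_{m+1}^{(k)} .
\end{equation}
\end{theorem}

The proof in \cite{FKST} differentiates $\Lp{|f|}$ at $\nu$. We therefore read the hypothesis as saying that $\nu$ is an interior point of that region.

\subsection{Faber polynomials}
Let $K\subset\C$ be compact and convex, with more than one point. Let $\Phi$ be the conformal map of $\C\setminus K$ onto $\{|w|>1\}$ that fixes $\infty$ and has positive derivative there. Put $\Psi=\Phi^{-1}$ and $K_\varrho=K\cup\{|\Phi|<\varrho\}$. The Faber polynomials $P_j$, of degree $j$ and with $P_0=1$, are given by
\begin{equation}\label{eq:gen}
\frac{w\Psi'(w)}{\Psi(w)-s}=\sum_{j\ge0}P_j(s)w^{-j},\qquad s\in K,\ |w|>1 .
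\end{equation}

\begin{theorem}[\cite{KP,B}]\label{thm:faber}
For $j\ge1$ and $|w|>1$ we have $|P_j(\Psi(w))-w^j|\le1$. If $W(A)\subset K$, then $\|P_j(A)\|\le2$. In particular, $|P_j|\le2$ on $K$.
\end{theorem}

\section{Restarts for Laplace transforms: Error representation}\label{sec:rep}
We derive \eqref{eq:rep} by working with tails, which are bounded even when $f$ is not absolutely integrable. For $\re\theta>0$ let
\[
M_\theta\phi(t)=\int_0^\infty\phi(t+\tau)e^{-\theta\tau}\dif\tau .
\]

\begin{lemma}\label{lem:dd}
Let $F=\Lp f$ converge at $0$ with tail $\phi$, and let $\re\theta>0$. Then the transform of $\tilde f=-(M_\theta\phi)'$ converges at $0$ with tail $M_\theta\phi$, and $\Lp{\tilde f}(s)=-F[\theta,s]$ on $D_0$.
\end{lemma}
\begin{proof}
The function $M_\theta\phi$ is continuously differentiable and tends to zero, which gives the first claim. Moreover, $\tilde f=\phi-\theta M_\theta\phi$. So $\tilde f$ is locally absolutely continuous and tends to zero, $\tilde f'=\theta\tilde f-f$ almost everywhere, and $\tilde f(0)=F(\theta)$ by \eqref{eq:tail}. Transforming the differential equation gives $(s-\theta)\Lp{\tilde f}(s)=F(\theta)-F(s)$ on $D_0$.
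\end{proof}

\begin{theorem}\label{thm:rep}
Let $F=\Lp f$ converge at $\alpha\in\R$. Suppose that $\theta_1,\dots,\theta_{km}$ have real part greater than $\alpha$, and that the eigenvalues of $A$ lie in $D_\alpha$, with $\alpha$ semisimple if it is an eigenvalue. Then $f^{(2)},\dots,f^{(k+1)}$ exist as improper integrals, and \eqref{eq:rep} holds. Their transforms converge at $\alpha$, and they do so absolutely if that of $f$ does.
\end{theorem}
\begin{proof}
Replacing $A$ by $A-\alpha I$ and $f^{(j)}(t)$ by $e^{-\alpha t}f^{(j)}(t)$, we may take $\alpha=0$. Put $c_j=(-1)^{m-1}\beta_j/h_{m+1,m}^{(j)}$ and $g=g^{(1)}$. By Cramer's rule,
\[
\Lp g(s)=e_m^T(sI+H_m^{(1)})^{-1}e_1=c_1\prod_{i=1}^m(s+\theta_i)^{-1}.
\]
So $g$ is $c_1$ times the convolution of the functions $e^{-\theta_i\tau}$, and $g$ and $g'$ decay exponentially. Integration by parts gives
\[
f^{(2)}(t)=\phi(t)g(0)+\int_0^\infty\phi(t+\tau)g'(\tau)\dif\tau=-\frac{\mathrm d}{\mathrm dt}\int_0^\infty\phi(t+\tau)g(\tau)\dif\tau .
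\]
Since $\phi$ is bounded, Fubini's theorem shows that the last integral equals $c_1M_{\theta_1}\cdots M_{\theta_m}\phi(t)$. By induction, $f^{(k+1)}$ has the tail $c_1\cdots c_kM_{\theta_1}\cdots M_{\theta_{km}}\phi$. Applying \cref{lem:dd} $km$ times, we obtain
\[
\Lp{f^{(k+1)}}(s)=(-1)^{km}c_1\cdots c_k\,F[\theta_1,\dots,\theta_{km},s],\qquad s\in D_0 .
\]
Now \eqref{eq:rep} follows from \eqref{eq:dd} and $\omega_k(A)b=\|b\|\beta_1\cdots\beta_ku_{k+1}$. The last assertion follows from $\|f^{(j+1)}\|_{L^1}\le\|f^{(j)}\|_{L^1}\|g^{(j)}\|_{L^1}$.
\end{proof}

Taking $\alpha$ slightly smaller than $\nu$ recovers \cref{thm:source}.

\section{Restarts for Laplace transforms: Convergence}\label{sec:herm}
In this section $A$ is Hermitian, with spectrum in a compact interval $K=[a_-,a_+]$. The main step is \cref{lem:mvt}, a mean value theorem for one restart cycle at a complex shift.

Let $T_m$ be the Chebyshev polynomial of degree $m$. For an interval $J=[c,d]$ with $c<d$, put
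\[
T_J(z)=T_m\Big(\frac{2z-c-d}{d-c}\Big),\qquad \gamma(z)=\max_{J\subset K}\frac1{|T_J(z)|}\quad(z\notin K).
\]
If $\xi_i\in J$ are the zeros of $T_J$, then $1/T_J(z)=2((d-c)/4)^m/\prod_i(z-\xi_i)$. This expression is continuous in $(c,d,z)$, including at $c=d$. So the maximum exists, and $\gamma$ is continuous and vanishes at infinity. For real $z$ the maximum is attained at $J=K$.

Put $G_k(z)=u_k^H(zI-A)^{-1}u_k$. This is an average of the numbers $1/(z-\lambda)$ over eigenvalues $\lambda$, so it has no zeros outside $K$.

\begin{lemma}\label{lem:mvt}
For every $k$ and every $z\in\C\setminus K$ there is an interval $J\subset K$ with
\[
\frac{\beta_k^2\,G_{k+1}(z)}{p_k(z)^2\,G_k(z)}=\frac1{T_J(z)^2}.
\]
\end{lemma}
\begin{proof}
Call the left-hand side $\eta(z)$, and write $p,\beta,G,H$ for $p_k,\beta_k,G_k,H_m^{(k)}$. Let $\mathbb H$ be the open upper half-plane.

\emph{Step 1: two formulas for $\eta$.} The function $x\mapsto(1-p(x)^2/p(z)^2)/(z-x)$ is a polynomial of degree $2m-1$. For such polynomials $q$, the Gauss rule $u_k^Hq(A)u_k=e_1^Tq(H)e_1$ is exact \cite{GM}. Since $p(H)=0$, this gives
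\begin{equation}\label{eq:eta1}
\eta=1-\widehat G/G,\qquad \widehat G(z)=e_1^T(zI-H)^{-1}e_1 .
\end{equation}
Next, continue the Lanczos process from $u_k$ until it terminates, with a tridiagonal matrix $\widetilde H$ of order $N\ge m+1$. Let $d_j(z)$ be the determinant of the submatrix of $zI-\widetilde H$ with indices $j,\dots,N$, and let $d_{N+1}=1$. By Cramer's rule,
\[
G=d_2/d_1,\qquad u_{k+1}^H(zI-A)^{-1}u_k=\beta d_{m+2}/d_1 .
\]
The latter quantity also equals $\beta G_{k+1}/p$, because $(p(z)I-p(A))(zI-A)^{-1}u_k$ lies in $\Kry_m(A,u_k)$. Hence
\begin{equation}\label{eq:eta2}
\frac1{\eta(z)}=\frac{p(z)}{\beta^2}\prod_{j=2}^{m+1}\frac{d_j(z)}{d_{j+1}(z)} .
\end{equation}
Each $d_{j+1}/d_j$ is a diagonal entry of the resolvent of a real symmetric matrix, and $p$ has real zeros. So $\beta^2/\eta$ is a product of $2m$ functions that map $\mathbb H$ into $\mathbb H$ and equal $z+O(1)$ at infinity. The sum $\Theta$ of their principal arguments is a continuous argument of $1/\eta$ on $\mathbb H$. It satisfies $0<\Theta<2m\pi$, and $\Theta(iy)\to m\pi$ as $y\to\infty$.

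\emph{Step 2: a Chebyshev root of $1/\eta$.} For nonreal $z$, the numbers $G(z)$ and $\widehat G(z)$ lie in the same open half-plane, upper or lower. For real $z\notin K$ they have the same sign. So $\widehat G/G$ omits $(-\infty,0]$ on the simply connected domain $U=(\C\cup\{\infty\})\setminus K$. Let $S$ be its principal square root and let $B=(1-S)/(1+S)$. Then $|B|<1$, and $\eta=4B/(1+B)^2$ by \eqref{eq:eta1}.

The function $(z-a_-)^{2m}B(z)$ is holomorphic and zero-free on $U$, and it is positive at $\infty$. Hence $B=w^{2m}$ with $w$ holomorphic on $U$, where $zw(z)$ has a positive limit at $\infty$. We have $0<w<1$ to the right of $K$ and $-1<w<0$ to its left. Thus $\chi=(w+1/w)/2$ satisfies
\begin{equation}\label{eq:chi}
T_m(\chi)^2=1/\eta,\qquad \chi>1\text{ on }(a_+,\infty),\qquad \chi<-1\text{ on }(-\infty,a_-).
\end{equation}

\emph{Step 3: $\chi$ maps $\mathbb H$ into $\mathbb H$.} Let $\vartheta$ be the continuous argument of $1/w$ on $\mathbb H$ with $\vartheta(iy)\to\pi/2$. Then $2m\vartheta+2\operatorname{Arg}(1+B)$ is a continuous argument of $1/\eta$. It has the same limit as $\Theta$, so it equals $\Theta$. At a point with $\vartheta\in\{0,\pi\}$ we would have $B>0$ and therefore $\Theta\in\{0,2m\pi\}$, which is impossible. Thus $0<\vartheta<\pi$, and
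\[
\operatorname{Im}\chi=\tfrac12(|w|^{-1}-|w|)\sin\vartheta>0 .
\]

\emph{Step 4: the interval.} Since $\chi$ is holomorphic off $K$ and real on $\R\setminus K$, its Nevanlinna representation reads
\[
\chi(s)=c_1s+c_0+\int_K\frac{\mathrm d\sigma(t)}{t-s},
\]
with $c_1>0$, $c_0\in\R$ and a finite measure $\sigma\ge0$. For the given $z$, define
\[
\ell(s)=c_1s+c_0+\int_K\frac{t+s-2\re z}{|t-z|^2}\dif\sigma(t).
\]
This affine function has real coefficients and positive slope, and $\ell(z)=\chi(z)$. For real $x\notin K$,
\[
\ell(x)-\chi(x)=|x-z|^2\int_K\frac{\mathrm d\sigma(t)}{|t-z|^2(x-t)} .
\]
Together with \eqref{eq:chi}, this gives $\ell(a_+)\ge1$ and $\ell(a_-)\le-1$. So $J=\ell^{-1}([-1,1])$ is contained in $K$, and $T_J(z)^2=T_m(\chi(z))^2=1/\eta(z)$.
\end{proof}

Substitutions of the form $4B/(1+B)^2$ are familiar from relative error bounds for rational interpolants of Markov functions; see \cite{BBL}. Steps 3 and 4 are what make the resulting bound exact at complex points.

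\begin{corollary}\label{cor:res}
For $z\notin K$, let $\kappa(z)=\max_{x\in K}|z-x|/\dist(z,K)$. Then
\[
\|r_k(z)\|\le\kappa(z)\gamma(z)^k\|b\| .
\]
For real $z$, the factor $\kappa(z)$ can be replaced by its square root.
\end{corollary}
\begin{proof}
We have $\|r_k(z)\|=\|b\|\prod_{j\le k}\beta_j/|p_j(z)|$. Multiplying the identities of \cref{lem:mvt} gives
\[
\|r_k(z)\|^2\le\gamma(z)^{2k}\,|G_1(z)/G_{k+1}(z)|\,\|b\|^2 .
\]
Let $\delta=\dist(z,K)$, so that $|G_1(z)|\le1/\delta$. By convexity there is a unimodular $\zeta$ with $\re(\bar\zeta(z-x))\ge\delta$ for all $x\in K$. Hence $\re(\zeta/(z-x))\ge1/(\kappa^2\delta)$ on $K$, and so $|G_{k+1}(z)|\ge1/(\kappa^2\delta)$. For real $z$ we have directly $|G_{k+1}(z)|\ge1/(\kappa\delta)$.
\end{proof}

\begin{theorem}\label{thm:laplace}
Let $A$ be Hermitian, and let $F=\Lp f$ converge at some $\alpha\le\lambda_{\min}$, with tail $\phi$. Then $\err\to0$ for every $b$ and every $m$. More precisely, put $L=\lambda_{\max}-\alpha$ and
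\[
\delta_k=\int_0^\infty\frac{t^{km-1}e^{-t}}{(km-1)!}\,\sup_{\tau\ge t/L}|\phi(\tau)|\dif t .
\]
Then $\delta_k\to0$, and the following bounds hold.
\begin{enumerate}
\item[(i)] If $\alpha<\lambda_{\min}$ and $\kappa=L/(\lambda_{\min}-\alpha)$, then
\[
\|\err\|\le2\sqrt\kappa\;\delta_k\;T_m\Big(\frac{\kappa+1}{\kappa-1}\Big)^{-k}\|b\| .
\]
\item[(ii)] If $\alpha=\lambda_{\min}$, then $\|\err\|\le C\delta_k$, where $C$ depends only on $A$, $b$ and $m$.
\end{enumerate}
\end{theorem}
\begin{proof}
Again take $\alpha=0$, so that $0<\theta_i\le L$. Let $X_1,X_2,\dots$ be independent standard exponential random variables, and put $S_k=\sum_{i\le km}X_i/\theta_i$. Then
\begin{equation}\label{eq:prob}
M_{\theta_1}\cdots M_{\theta_{km}}\phi(t)=\frac{\mathbb E\,\phi(t+S_k)}{|\omega_k(0)|}.
\end{equation}
We have $LS_k\ge X_1+\dots+X_{km}$, and this sum has the density $t^{km-1}e^{-t}/(km-1)!$. So $|\mathbb E\,\phi(t+S_k)|\le\delta_k$ for all $t\ge0$. The sum tends to infinity almost surely and $\phi$ tends to zero, so $\delta_k\to0$ by dominated convergence.

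By \cref{lem:dd} and \eqref{eq:tailbound}, $|F[\theta_1,\dots,\theta_{km},s]|\le2\delta_k/|\omega_k(0)|$ for $s\ge0$. Hence \eqref{eq:dd} yields
\[
\|\err\|\le2\delta_k\|r_k(0)\| .
\]
Part (i) now follows from \cref{cor:res} with $K=[\lambda_{\min},\lambda_{\max}]$. For part (ii) we need that $r_k(0)$ stays bounded when $A$ is singular. This is proved in \cref{sec:app}.
\end{proof}

For Stieltjes functions, the Chebyshev factor in (i) is the one found in \cite{FGS}.

\section{Extensions}\label{sec:ext}
So far $F$ has been a Laplace transform and $A$ has been Hermitian. We remove these two restrictions in turn.

\subsection{Arbitrary functions of Hermitian matrices}
Lower bounds come from the classical worst case for conjugate gradients \cite{G}. For a compact interval $J$, let $A_J$ be the diagonal matrix of the $m+1$ points of $J$ at which $|T_J|=1$, in increasing order. Let $b_J=(2^{-1/2},1,\dots,1,2^{-1/2})^T\in\R^{m+1}$. For $R\ge1$, put $U_J(R)=\{z:|T_J(z)|<R\}$.

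\begin{lemma}\label{lem:cheb}
Let $F$ be infinitely differentiable near $J$, and apply the method to $A_J$ and $b_J$. Then every $p_k$ is a multiple of $T_J$. If $R^k\|\err\|$ is bounded, there is a holomorphic function $F_J$ on $U_J(R)$ that has the same Taylor series as $F$ at each zero of $T_J$.
\end{lemma}
\begin{proof}
The discrete orthogonality of the Chebyshev polynomials says that $T_J(A_J)b_J\perp\Kry_m(A_J,b_J)$. So $p_1$ is a multiple of $T_J$. The matrix $T_J(A_J)$ is diagonal with entries $\pm1$. Hence all $u_k$ have entries of the same moduli, and $p_k=p_1$.

By \cref{thm:EE}, $\pi_{k+1}-\pi_k=s_kT_J^k$ with $\deg s_k<m$. Therefore
\[
\|s_k(A_J)b_J\|=\|f_m^{(k+1)}-f_m^{(k)}\|=O(R^{-k}).
\]
The left-hand side is a norm on the polynomials of degree less than $m$. So $\pi_k$ converges locally uniformly on $U_J(R)$. The limit has the stated Taylor series, because $\pi_k$ matches the first $k$ Taylor coefficients of $F$ at each zero of $T_J$.
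\end{proof}

For an open interval $\mathcal I\subset\R$, bounded or not, define
\[
\Omega(\mathcal I,R)=\bigcup_{J\subset\mathcal I}U_J(R).
\]
This open set contains $\mathcal I$, since each point of $\mathcal I$ is a zero of some $T_J$.

\begin{theorem}\label{thm:domain}
Let $m\ge1$, $R\ge1$ and $F\in C^\infty(\mathcal I)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $F$ extends holomorphically to $\Omega(\mathcal I,R)$.
\item[(ii)] $Q<1/R$ for every Hermitian $A$ with spectrum in $\mathcal I$ and every $b$.
\item[(iii)] $R^k\|\err\|$ is bounded for each of the pairs $(A_J,b_J)$ with $J\subset\mathcal I$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Let $K\subset\mathcal I$ be a compact interval that contains the spectrum. The set $E=K\cup\{z\notin K:\gamma(z)\ge1/R\}$ is compact. We claim that it lies in $\Omega=\Omega(\mathcal I,R)$.

Let $z\notin K$ and $|T_J(z)|\le R$ for some $J=[c,d]\subset K$. If $z$ is real, enlarging $J$ slightly decreases $|T_J(z)|$. If $z$ is not real, then $(2z-c-d)/(d-c)$ covers a full neighborhood of its value as $c$ and $d$ vary slightly. By the minimum modulus principle, $|T_J(z)|$ can again be decreased. This proves the claim.

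Choose a contour $\Gamma\subset\Omega\setminus E$ that winds once around $E$ and around no point outside $\Omega$. Then $\max_\Gamma\gamma<1/R$, and (ii) follows from \eqref{eq:hermite} and \cref{cor:res}.

(ii)$\Rightarrow$(iii) is immediate.

(iii)$\Rightarrow$(i). Apply \cref{lem:cheb} to the translates of a short interval. It shows that the radius of convergence of the Taylor series of $F$ has a positive lower bound on each compact subinterval of $\mathcal I$. By Pringsheim's theorem \cite{Boas}, a smooth function with this property is real analytic. Each component of $U_J(R)\cap\R$ contains a zero of $T_J$, so $F_J=F$ on $U_J(R)\cap\mathcal I$.

It remains to show that $F_J=F_{J'}$ on $V=U_J(R)\cap U_{J'}(R)$. Since $|T_J(x+iy)|$ increases with $|y|$, each point of $V$ is joined to $V\cap\R$ by a vertical segment in $V$. If $R=1$, then $V\cap\R\subset\mathcal I$. If $R>1$ and $V\ne\emptyset$, then $U_J(R)\cap\R$, $U_{J'}(R)\cap\R$ and $\mathcal I$ are intervals that meet pairwise, so they have a common point. In both cases every component of $V$ meets $\mathcal I$, and the identity theorem applies.
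\end{proof}

For a half-line and $R=1$, the domain does not depend on $m$.

\begin{corollary}\label{cor:halfplane}
Let $m\ge1$ and $F\in C^\infty(\alpha,\infty)$. If $F$ extends holomorphically to $\re s>\alpha$, the method converges geometrically for every Hermitian $A$ with spectrum in $(\alpha,\infty)$ and every $b$. Otherwise, its iterates are unbounded for some such matrix of order $m+1$ and some $b$.
\end{corollary}
\begin{proof}
We show that $\Omega((\alpha,\infty),1)=\{\re s>\alpha\}$. If $\re z\le\alpha$, then $|T_J(z)|\ge|T_J(\re z)|>1$ for every $J\subset(\alpha,\infty)$. If $\re z>\alpha$, fix $c\in(\alpha,\re z)$ and let $d\to\infty$. Since $T_m'(1)=m^2$,
\[
|T_{[c,d]}(z)|=\big|1-2m^2(z-c)/d+O(d^{-2})\big|,
\]
which is less than $1$ for large $d$.
\end{proof}

We can also see that the rate in \cref{thm:laplace} is attained for every nonnegative density.

\begin{corollary}\label{cor:optimal}
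Let $f\ge0$, and let $F=\Lp f$ have the finite abscissa of convergence $\alpha$. Let $K\subset(\alpha,\infty)$ be a compact interval. Then the maximum of $Q$, over all Hermitian $A$ with spectrum in $K$ and all $b$, equals $1/|T_K(\alpha)|$.
\end{corollary}
\begin{proof}
The upper bound follows from \cref{thm:laplace} at points decreasing to $\alpha$. If $Q$ were smaller for $(A_K,b_K)$, then \cref{lem:cheb} would continue $F$ to some $U_K(R)$ that contains $\alpha$. But the abscissa of convergence of the transform of a nonnegative function is a singular point \cite[Chapter II, Theorem 5b]{W}.
\end{proof}

\subsection{Non-Hermitian matrices}
Now let $A$ be arbitrary, and let $K\supset W(A)$ be compact and convex. Without restarts, the error decays at least like $\varrho^{-m}$ when $F$ is holomorphic in a neighborhood of the closure of $K_\varrho$ \cite{BR}. The constants in such bounds deteriorate as the singularities approach $K$, and iterating the bounds incurs this loss in every cycle. We avoid it by using a norm adapted to the shift.

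\begin{lemma}\label{lem:fom}
Let $z\notin K$ and $\varrho=|\Phi(z)|$. If $\varrho^m>3$, then
\[
\|(zI-A)^{-1}r_k(z)\|\le\Big(\frac{31}{\varrho^m-3}\Big)^k\frac{\|b\|}{\dist(z,K)} .
\]
\end{lemma}
\begin{proof}
Let $\delta=\dist(z,K)$. By convexity there is a unimodular $\zeta$ such that $Z=\bar\zeta(zI-A)$ has Hermitian part $M\succeq\delta I$. Put $x_k=Z^{-1}r_k(z)$ and $\|x\|_M^2=x^HMx$.

\emph{Step 1: one cycle.} Let $q$ be a polynomial of degree at most $m$ with $q(z)=1$, and put $y=q(A)x_{k-1}$. Since $p_k/p_k(z)-q$ vanishes at $z$, we have $x_k-y\in\Kry_m(A,u_k)$. By \eqref{eq:orth}, this vector is orthogonal to $Zx_k$. Hence
\[
\|x_k\|_M^2=\re(y^HZx_k)\le\|Z^Hy\|_{M^{-1}}\|x_k\|_M .
\]
Expanding $Z^H=2M-Z$ gives the standard identity $\|Z^Hy\|_{M^{-1}}=\|Zy\|_{M^{-1}}$. Using $M\succeq\delta I$ twice, we get
\begin{equation}\label{eq:contract}
\|x_k\|_M\le\delta^{-1}\|(zI-A)q(A)\|\,\|x_{k-1}\|_M .
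\end{equation}
Also $\|x_k\|\le\delta^{-1/2}\|x_k\|_M$ and $\|x_0\|_M\le\delta^{-1/2}\|b\|$. So it suffices to find $q$ for which the factor in \eqref{eq:contract} is at most $31/(\varrho^m-3)$.

\emph{Step 2: the polynomial.} Put $t=\log\varrho$, $j=\lceil1/t\rceil$ and $l=m+1-j$. Then $\varrho^{j-1}<e\le\varrho^j$, so $\varrho^l>\varrho^m/e>1$ and $l\ge1$. Take
\[
q(s)=\frac{P_l(s)}{P_l(z)}\cdot\frac{P_j(s)-P_j(z)}{P_j'(z)(s-z)} .
\]
The estimates below show that the denominators are nonzero. By \cref{thm:faber},
\begin{equation}\label{eq:qbound}
\delta^{-1}\|(zI-A)q(A)\|\le\frac{2(\varrho^j+3)}{(\varrho^l-1)\,\delta|P_j'(z)|}.
\end{equation}
Let $w=\Phi(z)$. The Schwarz--Pick lemma, applied to $P_j(\Psi(w))-w^j$ as a function of $1/w$, gives
\[
|P_j'(z)\Psi'(w)|\ge j\varrho^{j-1}-\frac1{\varrho^2-1}.
\]
Evaluating \eqref{eq:gen} at the point of $K$ nearest to $z$ gives
\[
\frac{\varrho|\Psi'(w)|}{\delta}\le1+\frac2{\varrho-1}=\coth\frac t2 .
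\]
Moreover, $\varrho/(\varrho^2-1)\le1/(2t)\le j/2$. We also have $j\tanh(t/2)\ge\tanh(1/2)$. This is clear for $t\ge1$, and for $t<1$ it holds because $\tanh(t/2)/t$ is decreasing. Combining these estimates,
\[
\delta|P_j'(z)|\ge(\varrho^j-\tfrac12)\tanh\tfrac12 .
\]
Since $\varrho^j\ge e$, the right-hand side of \eqref{eq:qbound} is at most
\[
2\cdot\frac{e+3}{e-1/2}\cdot\frac{e+1}{e-1}\cdot\frac e{\varrho^m-e}<\frac{31}{\varrho^m-3}.
\]
\end{proof}

\begin{theorem}\label{thm:general}
Let $W(A)\subset K$, and let $F$ be holomorphic in $K_\varrho$, where $\varrho>1$.
\begin{enumerate}
\item[(i)] If $\varrho^m>3$, then $Q\le31/(\varrho^m-3)$.
\item[(ii)] If $K$ is a line segment, then $Q\le2/(\varrho^m-\varrho^{-m})$. For every $m$ and $\varrho$, equality holds for suitable $A$, $b$ and $F$.
\end{enumerate}
\end{theorem}
\begin{proof}
Use \eqref{eq:hermite} on the curve $|\Phi|=\varrho'$, and let $\varrho'$ increase to $\varrho$. Part (i) then follows from \cref{lem:fom}.

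In (ii) we may take $K=[-1,1]$. Then $A$ is Hermitian and $\Psi(w)=(w+1/w)/2$. The ellipse $K_{\varrho'}$ is convex, so the increasing affine map of $K$ onto any $J\subset K$ sends $K_{\varrho'}$ into itself. Hence $|T_J(z)|\ge(\varrho'^m-\varrho'^{-m})/2$ for $z\notin K_{\varrho'}$, and \cref{cor:res} gives the bound.

For equality, take $A_K$, $b_K$ and $F(s)=1/(z_0-s)$ with $z_0=\Psi(\varrho e^{i\pi/(2m)})$. By \cref{lem:cheb},
\[
\|\err\|=|T_m(z_0)|^{-k}\|F(A_K)b_K\|,
\]
and $|T_m(z_0)|=(\varrho^m-\varrho^{-m})/2$.
\end{proof}

Thus $m>\log34/\log\varrho$ guarantees convergence for every matrix, while convergence can fail whenever $m\le\log(1+\sqrt2)/\log\varrho$. These two restart lengths differ by a factor of about $4$.

In the setting of \cref{thm:source}, $F$ is holomorphic in a half-plane $\re s>\alpha$ with $\alpha<\nu$. So (i) applies with $K=W(A)$ and $\varrho=\min_{\re z\le\alpha}|\Phi(z)|>1$. The next result shows that some condition on $m$ is unavoidable.

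\begin{corollary}\label{cor:entire}
Let $F$ be holomorphic in $\re s>\alpha$, and fix $\nu>\alpha$ and $m\ge1$. If $F$ extends to an entire function, then $Q=0$ for all $A$ and $b$. Otherwise, the iterates are unbounded for some $b$ and some matrix $A=\nu I+iB$, where $B$ is real symmetric of order $m+1$.
\end{corollary}
\begin{proof}
For entire $F$, let $\varrho\to\infty$ in \cref{thm:general}. Conversely, the iterates for $F$ and $\nu I+iB$ are those for the function $x\mapsto F(\nu+ix)$ and $B$. If they are always bounded, \cref{thm:domain} extends this function to $\Omega(\R,1)$. By the proof of \cref{cor:halfplane}, this set contains every half-plane $\re s>c$, so it is all of $\C$.
\end{proof}

\section{Examples}\label{sec:examples}
We apply the results to the four functions used in the experiments of \cite{FKST}.

\subsection{Powers and the gamma function}
The functions $s^{-3/2}$, $\sqrt s$ and $\Gamma(s)$ are holomorphic for $\re s>0$, and none is a Stieltjes function. By \cref{cor:halfplane}, the method converges for each of them, for every Hermitian positive definite matrix and every $m$. None of them is entire, so for every $m$ each of them admits a positive real matrix for which the method diverges.

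\subsection{Fractional diffusion on graphs}
Let $A$ be a graph Laplacian and $F(s)=\exp(-\tau\sqrt s)$ with $\tau>0$. Here $f(t)=\tau(4\pi t^3)^{-1/2}\exp(-\tau^2/(4t))$, and $\lambda_{\min}=0$ is the abscissa of convergence. The tail at $0$ is decreasing, with $\phi(t)\sim\tau/\sqrt{\pi t}$. So \cref{thm:laplace}(ii) gives $\|\err\|=O(k^{-1/2})$.

This order is exact in general. Let $\Pi$ be the orthogonal projector onto the null space of $A$, and let $\theta_*>0$ be the lower bound for the Ritz values from \cref{sec:app}. By \eqref{eq:dd}, \cref{lem:dd} and \eqref{eq:prob},
\[
\Pi\err=\mathbb E\,\phi(S_k)\,\Pi b,\qquad \mathbb E\,\phi(S_k)\ge\tfrac12\phi(2km/\theta_*),
\]
where the second estimate is Markov's inequality. So if $\Pi b\ne0$, the error is of exact order $k^{-1/2}$. If $\Pi b=0$, we may restrict $A$ to its range, and the convergence is geometric.

\section{Conclusions}\label{sec:concl}
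For Hermitian matrices, restarting converges for every Laplace transform that converges on the spectrum, at every restart length. Unions of Chebyshev lemniscates describe exactly which functions can be treated and at what worst-case rate. For general matrices, no fixed restart length is sufficient unless $F$ is entire, but each cycle loses only an absolute constant against the unrestarted bound. We have not determined the best such constant: it lies between $2$ and $31$. Rounding errors and the quadrature errors of an implementation are not covered by this analysis.

\appendix
\section{Residuals for singular matrices}\label{sec:app}
Let $A$ be Hermitian, positive semidefinite and singular, with largest eigenvalue $L$. We show that $r_k=r_k(0)$ is bounded, which completes the proof of \cref{thm:laplace}.

We first keep the Ritz values away from zero. As observed by Forsythe \cite{F}, the numbers $\beta_k$ do not decrease. Indeed, by \eqref{eq:orth},
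\[
\beta_k=u_{k+1}^Hp_{k+1}(A)u_k=\beta_{k+1}u_{k+2}^Hu_k\le\beta_{k+1}.
\]
Let $\theta$ be a zero of $p_k$, and put $y=q(A)u_k$ with $q(s)=p_k(s)/(s-\theta)$. Then $\|y\|\le L^{m-1}$, and $Ay=\theta y+\beta_ku_{k+1}$ with $u_{k+1}\perp y$. Hence
\[
\beta_1^2\le\beta_k^2\le\|Ay\|^2\le L\,y^HAy=L\theta\|y\|^2\le L^{2m-1}\theta .
\]
So all Ritz values are at least $\theta_*=\beta_1^2/L^{2m-1}$.

By \eqref{eq:orth}, we have $r_k=r_{k-1}-Ay_k$ with $y_k=V_m^{(k)}(H_m^{(k)})^{-1}(V_m^{(k)})^Hr_{k-1}$. Consequently,
\[
\|y_k\|\le\|r_{k-1}\|/\theta_*,\qquad y_k^HAy_k=y_k^Hr_{k-1}\ge\|r_{k-1}\|^2/L .
\]
Let $\Pi$ be the orthogonal projector onto the null space, so that $\Pi r_k=\Pi b$. Put $\Delta_k=r_k^HA^+r_k$, where $A^+$ is the pseudoinverse. Then
\begin{align*}
\Delta_k&=\Delta_{k-1}-y_k^Hr_{k-1}+2\re(y_k^H\Pi b)\\
&\le\Delta_{k-1}-\frac{\|r_{k-1}\|^2}{L}+\frac{2\|r_{k-1}\|\|b\|}{\theta_*}
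\le\Delta_{k-1}-\frac{\|r_{k-1}\|^2}{2L}+\frac{2L\|b\|^2}{\theta_*^2}.
\end{align*}
If $\lambda_+$ is the smallest positive eigenvalue, then $\|r_{k-1}\|^2\ge\lambda_+\Delta_{k-1}$. Thus
\[
\Delta_k\le\Big(1-\frac{\lambda_+}{2L}\Big)\Delta_{k-1}+\frac{2L\|b\|^2}{\theta_*^2}.
\]
So $\Delta_k$ is bounded, and hence so is $\|r_k\|^2\le\|b\|^2+L\Delta_k$.

\end{document}
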